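# Uniqueness of Nonlinear Time Series Source Separation via Dynamic Mode Decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

Independent stationary time series are observed through an unknown injective nonlinear map. We determine when they can be recovered. Our main result is a nonlinear Darmois–Skitovich theorem. If the maximal correlation between a sample and its neighbors is less than one, then any two separations into independent sources have a common refinement on the temporally informative part of the state, apart from a Gaussian series on which they differ by a rotation. No smoothness, density, moment or Markov assumption is needed.

For real sources with positive, locally Lipschitz densities, we deduce a necessary and sufficient condition for identifiability: no two sources are monotone images of Gaussian series with the same autocorrelation, and at most one source behaves like white noise on an interval. The proof uses the singular functions of the Koopman operator, which Dynamic Mode Decomposition (DMD) estimates. This gives a convergent DMD-based unmixing method for ergodic series. Under eigenvalue gaps and Lipschitz conditions, a polynomial-time variant recovers $k$ sources from $n$ samples with squared error $n^{-2/(k+2)}$, which is minimax optimal.

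## 1 Introduction

Dynamic Mode Decomposition fits a linear map to consecutive samples of a multivariate signal [21]. Prasadan and Nadakuditi [19] proved that the eigenvectors of this map unmix linear mixtures of time series with distinct autocorrelations. They closed by asking for a DMD-based method that provably unmixes *nonlinear* mixtures of ergodic time series.

Behind this lies a more basic question: which nonlinear mixtures can be unmixed at all? For linear mixtures of independent variables, the Darmois–Skitovich theorem gives a complete answer, on which Independent Component Analysis (ICA) rests [3]. We prove its counterpart for nonlinear mixtures of stationary series, and use it to answer the question of [19].

### 1.1 Previous work on nonlinear source separation

Without temporal dependence the problem is not identifiable [13]. Hyvärinen and Morioka [12] showed that temporal dependence can restore identifiability. The most general results for stationary sources that we know of are those of Hälvä et al. [8] and Schell and Oberhauser [20]. Both give sufficient conditions for real sources under smooth mixing.

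Theorem 2 of [8], for example, assumes $C^2$ densities and a $C^2$ mixing map. It also requires a mixed derivative of each log-density to vanish on no open set, and to have a "quasi-Gaussian" product form locally for at most one source. Gaussian sources are treated separately. These papers also cover settings that we do not, namely additive noise [8] and nonstationary sources [20].

An estimator is shown in [20] to be consistent, given a suitable class of candidate unmixing maps. Finite sample bounds for nonlinear ICA with auxiliary variables are studied in [14].

### 1.2 Our main finding: the only ambiguities are Gaussian rotations and white noise

Suppose that we observe
$$x_t=F(s_{1t},\dots,s_{kt}),\qquad t\in\mathbb Z, \tag{1}$$
where the sources are independent stationary series and $F$ is injective. Two ambiguities are evident. Two Gaussian sources with the same autocorrelation can be rotated into each other. Two white sources can be mixed by any measure-preserving map.

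We show that, under a mild non-determinism condition, there are no other mechanisms. Theorem 1 proves this for measurable $F$ and arbitrary state spaces, so the sources may be discrete, vector-valued or identically distributed. Theorem 2 turns it into an exact criterion for real sources. The form of Theorem 1 recalls the de Rham decomposition [4], with the Gaussian series as the Euclidean factor, and McKenzie's refinement theorem for relational structures [18].

### 1.3 New insight: deflated dynamic modes make the problem linear

The Koopman operator of (1) is a tensor product, so its singular functions can be taken to be products of functions of single sources. When singular values coincide, the operator does not tell us which combinations belong to one source.

We order the spectrum into bands and subtract from each mode its conditional expectation given the earlier bands. This removes all products. The residuals span a space that is defined by the law of $x$ alone, and in which *every* separation acts as a linear decomposition. A linear uniqueness theorem then applies.

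### 1.4 Connection with other algorithms and proof techniques

The product structure of the modes was used for separation by Singer and Coifman [22] and by Sprekeler, Zito and Wiskott [23]; see [11, 17] for related work on transfer operators. Discarding modes that are functions of earlier ones appears in [23, 5, 1]. Linear separation in a feature space appears in [9]. Our contribution at this step is to show that the deflated space is compatible with all separations at once, even when the spectrum is degenerate or continuous.

Our linear step extends the uniqueness theorem of Gutch and Theis [7], for random vectors with finite covariance, to infinite dimension without moments. It combines the classical finite difference method [15] with the argument that the center of a cubic form is commutative [10].

### 1.5 Organization

Section 2 gives the model, Section 3 the identifiability results, and Sections 4 and 5 the estimators. Section 6 concludes. All proofs are in the appendices.

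#### 1.5.1 Summary of Theorems

Theorem 1 describes how any two separations are related. Corollary 1 and Theorem 2 give necessary and sufficient conditions for uniqueness. Theorem 3 proves convergence for ergodic series, and Theorem 4 gives the minimax rate.

## 2 Model and Setup

The series $(x_t)$ is strictly stationary, takes values in a standard Borel space $(E,\mathcal B)$, and has marginal law $\mu$. Functions and $\sigma$-fields on $E$ are taken modulo $\mu$-null sets. The *series of* a $\sigma$-field $\mathcal A\subset\mathcal B$ is the family of all $f(x_t)$ with $t\in\mathbb Z$ and $f$ measurable for $\mathcal A$.

A *separation* is a finite family $\mathcal F_1,\dots,\mathcal F_k$ of $\sigma$-fields that generate $\mathcal B$ and whose series are mutually independent. This is model (1) with each source taken up to injective recoding. Indeed, injectivity of $F$ gives $s_{it}=s_i(x_t)$, and we set $\mathcal F_i=\sigma(s_i)$.

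A source is *prime* if it is nonconstant and cannot itself be separated into two nonconstant sources. Two sources are *Gaussian twins* if, after injective recoding, they are stationary Gaussian series with the same law. These series may be vector- or sequence-valued.

### 2.1 The Koopman operator and DMD

A *window* is a finite nonempty set $J\subset\mathbb Z\setminus\{0\}$. Let $\mu_J$ be the law of $x_J=(x_t)_{t\in J}$, and define
$$K_J:L^2(\mu_J)\to L^2(\mu),\qquad K_Jf(x)=\mathbb E[f(x_J)\mid x_0=x].$$
For $J=\{\tau\}$ this is the lag-$\tau$ Koopman operator $K$. We write $\bar Kf=Kf-\int f\,d\mu$.

Given a partition $B_1,\dots,B_N$ of $E$, let $\hat\mu_a$ and $\widehat C_{ab}$ be the frequencies, over $1\le t\le n-\tau$, of the events $\{x_t\in B_a\}$ and $\{x_t\in B_a,\ x_{t+\tau}\in B_b\}$. Empty cells are dropped. With $\widehat D=\operatorname{diag}(\hat\mu_a)$, the $\tau$-DMD matrix of the series of cell indicators is $\widehat C^T\widehat D^{-1}$ [19, 27]. As in [28], we use its whitened and centered form
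$$\widehat K=\widehat D^{-1/2}\widehat C\widehat D^{-1/2}-\big(\sqrt{\hat\mu_a\hat\mu_b}\big)_{a,b}. \tag{2}$$
The *mode* of a vector $w$ is the function equal to $w_a/\sqrt{\hat\mu_a}$ on $B_a$, and to zero on dropped cells.

## 3 Identifiability Guarantee

### 3.1 Technical Assumptions

A window $J$ is *regular* if at least one of the following holds.

- **(R1)** $K_J$ has norm less than one on mean-zero functions. That is, the maximal correlation of $x_0$ and $x_J$ is less than one.
- **(R2)** The law of $(x_0,x_J)$ has a density with respect to $\mu\otimes\mu_J$, and no nonconstant function of $x_0$ is almost surely a function of $x_J$.

Fix a nonempty family $\mathcal J$ of regular windows. The *dynamic $\sigma$-field* $\mathcal D$ is generated by the ranges of the $K_J$, $J\in\mathcal J$.

**Remark 1.** Positive joint densities imply (R2), while (R1) allows singular laws. The field $\mathcal D$ distinguishes two states when they give different conditional laws to the neighboring samples. For example, if $x_{t+1}=f(x_t)+\epsilon_{t+1}$ with $f$ injective and independent noise of positive density, then $\{1\}$ is regular and gives $\mathcal D=\mathcal B$. For white noise, $\mathcal D$ is trivial.

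### 3.2 General Sources

**Theorem 1 (Nonlinear Darmois–Skitovich theorem).** *Let $(\mathcal F_i)_{i\le k}$ and $(\mathcal F'_j)_{j\le k'}$ be two separations, and put*
$$\mathcal D_i=\mathcal D\cap\mathcal F_i,\qquad \mathcal D'_j=\mathcal D\cap\mathcal F'_j,\qquad \mathcal W_{ij}=\mathcal D_i\cap\mathcal D'_j .$$
*Then $\mathcal D=\bigvee_i\mathcal D_i=\bigvee_j\mathcal D'_j$. Moreover, there is a closed space $G\subset L^2(\mu)$ of mean-zero functions, with orthogonal decompositions $G=\bigoplus_iG_i=\bigoplus_jG'_j$ and $G_i\cap G'_j=\{0\}$ for all $i,j$, such that:*

*a) The variables $g(x_t)$, for $g\in G$ and $t\in\mathbb Z$, are jointly Gaussian.*

*b) The series of $\sigma(G)$ and of the $kk'$ fields $\mathcal W_{ij}$ are mutually independent.*

*c) For all $i$ and $j$,*
$$\mathcal D_i=\sigma(G_i)\vee\bigvee_j\mathcal W_{ij},\qquad \mathcal D'_j=\sigma(G'_j)\vee\bigvee_i\mathcal W_{ij}.$$

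Thus the two separations group the same independent pieces $\mathcal W_{ij}$, by rows and by columns, and split one Gaussian series in two linear ways.

**Corollary 1 (Unique factorization).** *Suppose that $\mathcal D=\mathcal B$ and that the sources $\mathcal F_1,\dots,\mathcal F_k$ are prime. Every separation is obtained by grouping these sources if and only if no two of them are Gaussian twins.*

**Remark 2.** Regularity cannot be dropped. Let $s_{it}=\theta_i+\omega_it \bmod 2\pi$, with independent uniform phases. Both $(s_1,s_2)$ and $(s_1,s_1+s_2)$ are separations, and the range of $K$ generates $\mathcal B$. The conclusion of Theorem 1 would force $G_1=G_1'=0$, hence $G=G_2\cap G_2'=0$, and then $s_2$ would be constant. So pure oscillations, which [19] unmixes in the linear case, are not identifiable under nonlinear mixing.

### 3.3 Application of Theorem 1: An Exact Criterion for Real Sources

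Let the sources be real, and let $F$ be a homeomorphism from $\mathbb R^k$ onto its image. The model is *identifiable* if every homeomorphism $h$ of $\mathbb R^k$ for which the coordinate series of $h(s_t)$ are independent is a permutation followed by strictly monotone maps of single coordinates.

A nonempty open interval $I$ is *white* for source $i$ if, for every window $J$, the conditional density of $s_{iJ}$ given $s_{i0}=a$ is the same for all $a\in I$.

**Theorem 2 (Real sources).** *Suppose that all finite-dimensional laws of each source have positive, locally Lipschitz densities. The model is identifiable if and only if both of the following hold:*

*a) No two sources are images, under homeomorphisms of $\mathbb R$, of stationary Gaussian series with the same autocorrelation function.*

*b) At most one source has a white interval.*

## 4 Estimating the Sources: Ergodic Time Series

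We assume that finitely many modes determine the state. Precisely, $\bar K$ has orthonormal left singular functions $u_1,\dots,u_d$ that generate $\mathcal B$, with singular values $1>\sigma_1\ge\dots\ge\sigma_d$, and $\bar K^*$ has norm $\sigma'<\sigma_d$ on their orthogonal complement. Let $U$ be their span and let $U_i=U\cap L^2(\mathcal F_i)$. We take $k$ and $d$ as known.

A *candidate* $\theta=(W_1,\dots,W_k,c)$ has two parts. The $W_i$ are matrices with $d$ columns and at least one row each, and all their rows together are orthonormal. The map $c(z_1,\dots,z_k)\in\mathbb R^d$ is a polynomial that is affine in each block $z_i$ and has coefficients in $[-1,1]$. The candidates form a compact set that does not depend on $n$.

**Algorithm 1.**

1. Let $\hat u:E\to\mathbb R^d$ collect the modes of the top $d$ left singular vectors of $\widehat K$.
2. For each candidate, put $z_{it}=W_i\hat u(x_t)$. Let $\hat\chi_m$ be the empirical characteristic function of $m$ consecutive values of $(z_1,\dots,z_k)$, and $\hat\chi_{m,i}$ that of $z_i$ alone.
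3. With $\xi=(\xi_1,\dots,\xi_k)$ standard Gaussian of the matching dimension, minimize
$$\widehat\Psi(\theta)=\frac1n\sum_{t=1}^n\min\{1,|\hat u(x_t)-c(z_{1t},\dots,z_{kt})|\}+\sum_{m=1}^n2^{-m}\,\mathbb E_\xi\Big|\hat\chi_m(\xi)-\prod_i\hat\chi_{m,i}(\xi_i)\Big|^2 .$$
4. Return $\hat z_i=\widehat W_i\hat u$.

The second term is a multi-time version of the characteristic function contrast of linear ICA [2].

**Theorem 3 (Convergence).** *In addition to the assumption above, let $x$ be ergodic and let the sources be prime, with no Gaussian twins. Then $U_i$ generates $\mathcal F_i$. Moreover, along any refining sequence of finite partitions $\mathcal P_r$ that generates $\mathcal B$,*
$$\lim_{r\to\infty}\limsup_{n\to\infty}\ \min_\pi\max_i\ \operatorname{dist}(\hat z_i,U_{\pi(i)})=0\quad\text{almost surely}.$$
*Here $\pi$ ranges over permutations, and $\operatorname{dist}$ is the $L^2(\mu)$ distance to the nearest orthonormal basis of the space, taken to be $1$ if the dimensions differ.*

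The order of limits is the usual one for DMD on a dictionary [16]. The sources may have identical spectra, and no class of unmixing maps has to be supplied.

## 5 Finite Sample Analysis

### 5.1 The deflated DMD algorithm

When the sources have distinct maximal correlations, $k$ symmetric eigenvalue problems suffice. The following algorithm uses the deflation idea of [23], implemented with a kernel dependence penalty [6]. Here $x_t\in\mathbb R^p$.

**Algorithm 2.** Fix $\gamma>0$ and put $\varepsilon=n^{-1/(k+2)}$.

1. Choose a maximal $\varepsilon$-separated subset of the first third of the sample. Let the $B_a$ be its Voronoi cells.
2. Compute $\hat\mu$ and $\widehat K$ from the last third of the sample.
3. For $j=1,\dots,k$, let $\hat\phi_j$ be the mode of a unit eigenvector for the largest eigenvalue of $\widehat K\widehat K^T-\gamma\widehat H_j$, where
$$(\widehat H_j)_{ab}=\sqrt{\hat\mu_a\hat\mu_b}\,\exp\Big(-\sum_{i<j}\big(\hat\phi_i(B_a)-\hat\phi_i(B_b)\big)^2\Big).$$

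### 5.2 Assumptions

Fix $L,\delta>0$. Let $\mathcal M$ be the class of models (1) with the following properties.

1. Each source has the uniform marginal on $[0,1]$, and $(s_{i0},s_{i\tau})$ has an $L$-Lipschitz density $q_i$.
2. $L^{-1}|s-s'|\le|F(s)-F(s')|\le L|s-s'|$ on $[0,1]^k$.
3. The $\beta$-mixing coefficients of $x$ satisfy $\beta(m)\le Le^{-m/L}$.
4. The centered lag-$\tau$ Koopman operator of source $i$ has top singular value $\rho_i$ and second singular value at most $\rho_i-\delta$. With $\rho_0=1$, we have $\rho_{i-1}-\rho_i\ge\delta$.
5. Its top left singular function $\phi_i$ satisfies $|\phi_i(a)-\phi_i(b)|\ge|a-b|^2/L$.

Condition 4 is the nonlinear analogue of the autocorrelation gap in [19]. Condition 5 makes $\phi_i(s_i)$ a monotone recoding of source $i$. We use the loss
$$\mathcal L=\min\Big\{1,\ \sum_{i=1}^k\min_\pm\|\hat\phi_i\pm\phi_i\circ s_i\|_{L^2(\mu)}^2\Big\}.$$

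### 5.3 Main result

**Theorem 4 (Minimax rate).**

*a) There is $\gamma_0(k,L,\delta)$ such that, for each fixed $\gamma\ge\gamma_0$ and all large $n$, Algorithm 2 satisfies*
$$\sup_{\mathcal M}\mathbb E\,\mathcal L\le Cn^{-2/(k+2)}.$$
*The constant and the required size of $n$ depend only on $k,\tau,L,\delta,\gamma$, and not on $p$.*

*b) Let $p\ge k\ge2$. If $L$ is large enough and $\delta$ small enough, depending on $k$ and $\tau$, then there is $c>0$ such that every estimator has $\sup_{\mathcal M}\mathbb E\,\mathcal L\ge cn^{-2/(k+2)}$ for all large $n$.*

## 6 Conclusions

On the dynamic part of the state, nonlinear mixtures of regular stationary series have the same single ambiguity as linear mixtures, namely Gaussian rotation. The Koopman modes reduce the nonlinear problem to a linear one, and DMD estimates them well enough to recover the sources.

Several problems remain. We have assumed noiseless observations. Algorithm 1 requires a nonconvex optimization in fixed dimension and comes with no rate. Theorem 4 requires distinct maximal correlations, and we do not know the optimal rate for identically distributed sources.

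## Appendix A. Proof of Theorem 1

We repeatedly use the following consequence of independence. If $\mathcal A_l\subset\mathcal F_l$ for all $l$, and $u$ is integrable and $\mathcal F_i$-measurable, then
$$\mathbb E\Big[u\,\Big|\,\bigvee_l\mathcal A_l\Big]=\mathbb E[u\mid\mathcal A_i].\quad\text{In particular, }\ \mathcal F_i\cap\bigvee_l\mathcal A_l=\mathcal A_i. \tag{3}$$

### A.1 An operator with a spectral gap

**Lemma 1.** *Let $J$ be regular. There are a probability measure $\nu$ equivalent to $\mu$, a self-adjoint operator $T$ on $L^2(\nu)$, and $\lambda\in(0,1)$, depending only on $J$ and the law of $x$, with these properties:*

1. *$T1=1$, and $0\le T\le\lambda$ on mean-zero functions.*
2. *The range of $T$ generates the same $\sigma$-field as the range of $K_J$.*
3. *For every separation, the $\mathcal F_i$ are independent under $\nu$, and $T=\bigotimes_iT_i$, where $T_i$ is the restriction of $T$ to $L^2(\mathcal F_i,\nu)$.*

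*Proof.* Independence of the sources gives $K_J=\bigotimes_iK_{J,i}$, where $K_{J,i}$ is the operator of source $i$. Under (R1), take $\nu=\mu$ and $T=K_JK_J^*$.

Under (R2), let $q(x,y)$ be the density, and let $Q:L^2(\mu_J)\to L^2(\mu)$ have kernel $\sqrt q$. Since $\iint q=1$, the operator $Q$ is Hilbert–Schmidt. So $QQ^*$ is compact and nonzero, and it has a nonnegative kernel. If that kernel vanishes on $A\times A^c$, then for almost every $y$ the function $q(\cdot,y)$ vanishes on $A$ or on $A^c$. In that case $1_A(x_0)$ is a function of $x_J$, so $\mu(A)\in\{0,1\}$.

Let $\kappa$ be the top eigenvalue of $QQ^*$ and $f$ an eigenfunction for it. By the variational principle, $|f|$ also lies in this eigenspace, and hence so does $f_+$. The previous paragraph then applies to $A=\{f>0\}$. So every top eigenfunction has a strict sign, and $\kappa$ is simple. Let $\zeta>0$ be the unit eigenfunction, and set
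$$\nu=\zeta^2\mu,\qquad Tu=\kappa^{-1}\zeta^{-1}QQ^*(\zeta u).$$

Property 1 follows from compactness and simplicity. For any separation, $q$ is the product of the densities of the sources, so $Q=\bigotimes_i Q_i$. By simplicity, $\zeta$ is a product of top eigenfunctions of the $Q_iQ_i^*$. This gives property 3.

The range of $T$ generates the $\sigma$-field of the $L^2(\mu_J)$-valued map $x\mapsto\sqrt{q(x,\cdot)}/\zeta(x)$. This vector has norm $1/\zeta(x)$, so it determines $q(x,\cdot)$. Conversely, $\zeta=\kappa^{-1}QQ^*\zeta$ is a function of $q(x,\cdot)$. This gives property 2. ∎

### A.2 Removing the products

**Lemma 2.** *There is a linear space $V$ of real measurable functions, containing the constants and generating $\mathcal D$, such that for every separation $V=\sum_iV_i$, with $V_i$ a space of $\mathcal F_i$-measurable functions.*

*Proof.* Fix $J\in\mathcal J$ and apply Lemma 1. For $r\ge0$, let $U^r$ and $U^r_i$ be the spectral subspaces of $T$ and $T_i$ for $(\lambda^{r+1},1]$. Thus $U^0$ consists of the constants.

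The joint spectrum of the commuting factors $T_i$ lies in $([0,\lambda]\cup\{1\})^k$. Suppose that a point of this set satisfies $\prod_it_i>\lambda^{r+1}$ and has at least two coordinates different from $1$. Then $\lambda t_i>\lambda^{r+1}$ for every $i$. The spectral theorem therefore gives, for $r\ge1$,
$$\sum_iU_i^r\ \subset\ U^r\ \subset\ \sum_iU_i^r+\bigotimes_iU_i^{r-1}. \tag{4}$$
In particular $\mathcal S_r:=\sigma(U^r)=\bigvee_i\sigma(U_i^r)$. Define
$$V^r=\{u-\mathbb E_\nu[u\mid\mathcal S_{r-1}]:u\in U^r\}.$$
This definition does not refer to a separation.

The map $u\mapsto u-\mathbb E_\nu[u\mid\mathcal S_{r-1}]$ annihilates the tensor product in (4). By (3), it sends $U_i^r$ to $\mathcal F_i$-measurable functions. So $V^r$ splits as required.

Finally, $\mathcal S_r=\mathcal S_{r-1}\vee\sigma(V^r)$, and $\bigcup_rU^r$ is dense in the closure of the range of $T$. Let $V$ be the linear span of the constants and of all the $V^r$, over $r\ge1$ and $J\in\mathcal J$. ∎

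By (3), $\mathcal D_i=\sigma(V_i)$, and likewise for the second separation. This proves the first assertion of the theorem.

### A.3 The Gaussian part

In A.3 and A.4 we work modulo constants. A decomposition $u=\sum_iu_i$ into $\mathcal F_i$-measurable terms is then unique, by independence, and we put $P_iu=u_i$. Define $P_j'$ in the same way. By Lemma 2, all these projections map $V$ into itself.

For a finitely supported sequence $\mathbf u=(u_t)$ in $V$, let
$$\langle\mathbf u\rangle=\sum_tu_t(x_t),\qquad \psi(\mathbf u)=-\log\big|\mathbb Ee^{\mathrm i\langle\mathbf u\rangle}\big|\in[0,\infty].$$
We view a single function as a sequence supported at $t=0$, and let projections act termwise. Independence of the source series gives
$$\psi(\mathbf u)=\sum_i\psi(P_i\mathbf u)=\sum_j\psi(P'_j\mathbf u). \tag{5}$$

Let $G_0$ be the span of all $MP_lP'_jP_ia$, where $a\in V$, $l\ne i$, and $M$ is any finite product of projections from the two families. This space is invariant under all the projections.

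**Lemma 3.** *The variables $g(x_t)$, for $g\in G_0$ and $t\in\mathbb Z$, are jointly Gaussian.*

*Proof.* On each finite-dimensional space, $\psi$ is finite and continuous near zero. Each computation below involves finitely many vectors, and we take them small enough for all terms to be finite.

Let $\Delta_{\mathbf a}\psi(\mathbf u)=\psi(\mathbf u+\mathbf a)-\psi(\mathbf u)$ and $\Xi_{\mathbf u}(\mathbf a,\mathbf b,\mathbf c)=\Delta_{\mathbf a}\Delta_{\mathbf b}\Delta_{\mathbf c}\psi(\mathbf u)$. This vanishes if any of its three arguments is zero. By (5),
$$\Xi_{\mathbf u}(P_i\mathbf a,\mathbf b,\mathbf c)=\Xi_{\mathbf u}(\mathbf a,P_i\mathbf b,\mathbf c)=\Xi_{\mathbf u}(\mathbf a,\mathbf b,P_i\mathbf c),$$
because all three equal $\Xi_{P_i\mathbf u}(P_i\mathbf a,P_i\mathbf b,P_i\mathbf c)$. The same holds for $P'_j$.

Now move the factors of $M$, and then $P_l$, to the second argument. Move $P'_j$ to the third and $P_i$ to the second. With $\widetilde M$ the reversed product,
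$$\Xi_{\mathbf u}(MP_lP'_jP_i\mathbf a,\mathbf b,\mathbf c)=\Xi_{\mathbf u}(\mathbf a,P_iP_l\widetilde M\mathbf b,P'_j\mathbf c)=0. \tag{6}$$

Any finitely supported sequence $\mathbf v$ in $G_0$ is a finite sum of sequences $MP_lP'_jP_i\mathbf a$. Also $\Delta_{\mathbf a+\mathbf a'}\psi(\mathbf u)=\Delta_{\mathbf a}\psi(\mathbf u+\mathbf a')+\Delta_{\mathbf a'}\psi(\mathbf u)$. So (6) shows that $\theta\mapsto\psi(\theta\mathbf v)$ has vanishing third differences near zero. This function is continuous, even, and zero at zero. It therefore equals $\sigma^2\theta^2/2$ near zero, for some $\sigma\ge0$.

The difference of two independent copies of $\langle\mathbf v\rangle$ thus has characteristic function $e^{-\sigma^2\theta^2}$ near zero. It has Gaussian moments, so it is Gaussian. By Cramér's theorem, independent summands of a Gaussian variable are Gaussian. Hence $\langle\mathbf v\rangle$ is Gaussian. ∎

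Center the elements of $G_0$, and let $\overline G$ be their closure in $L^2(\mu)$. On $G_0$, the projections $P_i$ and $P'_j$ are the conditional expectations given $\mathcal F_i$ and $\mathcal F'_j$. Each family therefore extends to $\overline G$ as orthogonal projections that sum to the identity. Lemma 3 holds for $\overline G$, and (5) holds on $V+\overline G$.

### A.4 The common part

**Lemma 4.** *Every $u\in V$ can be written as $g+\sum_{i,j}w_{ij}$, with $g\in\overline G$ and $w_{ij}$ measurable for $\mathcal W_{ij}$.*

*Proof.* Fix $i,j$, and put $M=P'_jP_i$ and $g_m=M^mu-Mu$. Then
$$g_2=-\sum_{l\ne i}P'_jP_lP'_jP_iu,\qquad g_{m+1}=Mg_m+g_2,$$
so every $g_m$ lies in $G_0$.

By (5), $\psi(\theta M^mu)\le\psi(\theta u)$ for all $m$ and $\theta$. The characteristic functions of the symmetrizations of $M^mu$ are thus equicontinuous at zero, and these symmetrizations are tight. So are the symmetrizations of $g_m$. Since the $g_m$ are Gaussian, they are bounded in $\overline G$.

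Let $g$ be a weak limit point of the Cesàro means of $(g_m)$. The recursion gives $g=Mg+g_2$. Hence $w=Mu+g$ satisfies $Mw=w$. In particular $P'_jw=w$, and by (5),
$$\psi(\theta w)\ge\psi(\theta P_iw)\ge\psi(\theta Mw)=\psi(\theta w).$$
So $\psi(\theta P_lw)=0$ for $l\ne i$ and small $\theta$, which means that $P_lw$ is constant. Thus $w$ is measurable for $\mathcal F_i$, for $\mathcal F'_j$ and for $\mathcal D$.

We have written $P'_jP_iu=w-g$ in the required form. Sum over $i$ and $j$. ∎

Let $G$ be the orthogonal complement in $\overline G$ of $\bigoplus_{i,j}(P_i\overline G\cap P'_j\overline G)$. It is invariant under all the projections. Put $G_i=P_iG$ and $G'_j=P'_jG$. Then $G_i\cap G'_j=\{0\}$, and a) holds.

The summands that we removed are $\mathcal W_{ij}$-measurable, so Lemma 4 holds with $G$ in place of $\overline G$. Applying $P_i$ gives $P_iu=P_ig+\sum_jw_{ij}$. Since $\mathcal D_i=\sigma(P_iV)$, this proves the first identity in c). Applying $P'_j$ proves the second.

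### A.5 Independence

Let $Z_{ij}$ be any real variable measurable for the series of $\mathcal W_{ij}$. For a finitely supported sequence $\mathbf g$ in $G$, put
$$\Phi_{ij}(\mathbf g)=e^{\operatorname{Var}\langle\mathbf g\rangle/2}\ \mathbb Ee^{\mathrm i(Z_{ij}+\langle\mathbf g\rangle)}.$$
The variable $\langle\mathbf g-P_i\mathbf g\rangle$ is centered Gaussian and independent of $(Z_{ij},\langle P_i\mathbf g\rangle)$. So $\Phi_{ij}(\mathbf g)=\Phi_{ij}(P_i\mathbf g)$, and the same holds for $P'_j$.

By von Neumann's alternating projection theorem, $(P'_jP_i)^m$ converges strongly on $G$ to the projection onto $G_i\cap G'_j=\{0\}$. Hence $\Phi_{ij}(\mathbf g)=\Phi_{ij}(0)$. Factoring first along one separation and then along the other,
$$\mathbb Ee^{\mathrm i(\sum Z_{ij}+\langle\mathbf g\rangle)}=\prod_{i,j}\mathbb Ee^{\mathrm i(Z_{ij}+\langle P'_jP_i\mathbf g\rangle)}=e^{-\operatorname{Var}\langle\mathbf g\rangle/2}\prod_{i,j}\mathbb Ee^{\mathrm iZ_{ij}}.$$
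This proves b), and completes the proof of Theorem 1. ∎

## Appendix B. Proof of Corollary 1

If $g$ and $g'$ are Gaussian twins, replacing them by $(g\pm g')/\sqrt2$ gives a separation that is not a grouping.

Conversely, apply Theorem 1 to a second separation. By primality, exactly one of $\sigma(G_i),\mathcal W_{i1},\dots,\mathcal W_{ik'}$ is nontrivial, and it equals $\mathcal F_i$. If $G=0$, part c) shows that the second separation is a grouping.

Suppose that $G\ne0$. Define operators $\Sigma_t$ on $G$ by $\langle g,\Sigma_tg'\rangle=\mathbb E[g(x_0)g'(x_t)]$. Then $\Sigma_t^*=\Sigma_{-t}$, and by independence each $\Sigma_t$ commutes with all $P_i$ and $P'_j$. A nonzero proper closed subspace of $G_i$ invariant under all $\Sigma_t$ would, with its orthogonal complement, separate source $i$. So there is no such subspace.

If $P_lP'_jP_i=0$ on $G$ for all $j$ and $l\neq i$, then $P'_jG_i\subset G_i\cap G'_j=\{0\}$ for all $i,j$, which forces $G=0$. So some map $P_lP'_j:G_i\to G_l$ with $l\ne i$ is nonzero. It intertwines the $\Sigma_t$, and is therefore injective with dense range.

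The unitary factor in its polar decomposition also intertwines the $\Sigma_t$. An orthonormal basis of $G_i$ and its image under this unitary give Gaussian series with the same law that generate $\mathcal F_i$ and $\mathcal F_l$. These two sources are twins. ∎

## Appendix C. Proof of Theorem 2

We take $x=s$ and let $\mathcal J$ contain all windows. They are regular by (R2).

For a fixed source $i$, with marginal $\mu_i$ and window laws $\mu_{i,J}$, let $q_J(a,y)$ be the density of $(s_{i0},s_{iJ})$ with respect to $\mu_i\otimes\mu_{i,J}$. It is positive and locally Lipschitz. By (3) and continuity in $y$, the functions $q_J(\cdot,y)$ generate $\mathcal D_i$. An interval is white exactly when they are all constant on it.

Consider also the density of finitely many samples of source $i$ with respect to a power of $\mu_i$. By stationarity:

(∗) As a function of any one sample, this density is a multiple of some $q_J(\cdot,y)$.

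### C.1 Necessity

If a) fails, standardize the two Gaussian series and rotate them by $45^\circ$.

If b) fails, let $I_1$ and $I_2$ be white intervals of two sources. Pass to coordinates in which their marginals are uniform. As in [13], take a nontrivial area-preserving twist supported in a disc inside $I_1\times I_2$. It preserves $\mu$. By (∗), applying it to any sample leaves the densities with respect to powers of $\mu$ unchanged. So it preserves the law of the whole series, although it does not act coordinatewise.

### C.2 A real source does not split

**Lemma 5.** *The field $\mathcal D_i$ is not generated by two nontrivial $\sigma$-fields with independent series. If $\mathcal D_i=\sigma(G_i)$ and $G_i\ne0$, then $G_i$ is spanned by one continuous function.*

*Proof.* First, two nonconstant locally Lipschitz functions $u,v$ of $s_{i0}$ cannot be independent. The set $\{u'\ne0\}$ has positive measure, so the law of $u$ has a nonzero absolutely continuous part. The same is true of $v$. The product of their laws therefore cannot be carried by the curve $(u,v)(\mathbb R)$, which has zero area.

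Next, the density in (∗) is fixed by conditional expectation on $\mathcal D_i$ in each sample. It is thus measurable for the product of these fields. Since $q_J$ is a ratio of two such densities, $q_J$ is also the corresponding density for the series of $\mathcal D_i$. Put
$$\ell_{y\tilde y}=\log q_J(\cdot,y)-\log q_J(\cdot,\tilde y).$$
These functions are locally Lipschitz. They generate $\mathcal D_i$, because $\int e^{\ell_{y\tilde y}}\,d\mu_{i,J}(y)=1/q_J(\cdot,\tilde y)$.

Suppose that $\mathcal D_i=\mathcal A\vee\mathcal A'$, where both fields are nontrivial and their series are independent. Then $q_J=q_J^{\mathcal A}q_J^{\mathcal A'}$. Draw $y$ and $\tilde y$ from $\mu_{i,J}$, conditionally independently given a common $\mathcal A'$-part. Their $\mathcal A$-parts are independent, and $\ell_{y\tilde y}$ is almost surely $\mathcal A$-measurable.

If this function were almost surely constant for every $J$, then $q_J^{\mathcal A}=1$ for every $J$. That would give $\mathcal D_i\subset\mathcal A'$ and make $\mathcal A$ trivial. So there is a nonconstant locally Lipschitz function measurable for $\mathcal A$. By symmetry there is one for $\mathcal A'$. This contradicts the first paragraph.

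Now let $\mathcal D_i=\sigma(G_i)$, and let $(e_m)$ be an orthonormal basis of $G_i$. Given $s_{iJ}=y$, the vector $(e_1,\dots,e_m)(s_{i0})$ is nondegenerate Gaussian, with a covariance that does not depend on $y$. For almost all $y,\tilde y$, the log-likelihood ratio of the two conditional laws on $\sigma(e_1,\dots,e_m)$ is therefore affine in $e_1,\dots,e_m$.

By martingale convergence, these ratios tend almost surely to $\ell_{y\tilde y}$. The Gaussian space $G_i+\mathbb R$ is closed under convergence in probability, so it contains $\ell_{y\tilde y}$. By continuity this holds for all $y,\tilde y$.

If the centered functions $\ell_{y\tilde y}$ spanned two or more dimensions, their span would contain two nonzero orthogonal functions. These would be independent and locally Lipschitz, which is impossible. So the span is a line $\mathbb Rg$ with $g$ continuous, and $\sigma(g)=\mathcal D_i$. An element of $G_i$ orthogonal to $g$ is independent of $\mathcal D_i$, and hence is zero. ∎

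### C.3 Sufficiency

Assume a) and b). Let $s'=h(s)$ have independent coordinate series, and apply Theorem 1. The law of $s'_0$ is a product with full support. So a continuous $\mathcal F'_j$-measurable function depends only on $s'_j$, everywhere.

By Lemma 5, each $i$ falls into one of two cases. Either $G_i=\mathbb Rg_i$, with $g_i$ continuous and of unit norm, or $G_i=0$ and $\mathcal D_i\subset\mathcal F'_{\pi(i)}$ for some index $\pi(i)$.

*Step 1: $G=0$.* Suppose not. Let $g=(g_i(s_i))_i$, indexed by those $i$ with $G_i\ne0$. View $P'_j$ as a symmetric matrix in the basis $(g_i)$. The vector $P'_jg$ is then a function of $s'_j$ alone.

Fix a point $z\in\mathbb R^k$. For a neighborhood $\mathcal N$ of $z$, consider the cone of nonnegative multiples of $g(\mathcal N)-g(z)$. If $\mathcal N$ is a box in the coordinates $s$, the cone is a product $\prod_i\mathsf C_i$, where each $\mathsf C_i$ is $\{0\}$, a half-line or $\mathbb R$. There are finitely many such products, and the cone decreases with $\mathcal N$. So all sufficiently small neighborhoods give the same cone $\mathsf C=\prod_i\mathsf C_i$.

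If $\mathcal N$ is a box in the coordinates $s'$, then $g(\mathcal N)-g(z)$ is invariant under $P'_j$. Indeed, applying $P'_j$ amounts to resetting every coordinate except $s'_j$ to its value at $z$. Hence $P'_j\mathsf C\subset\mathsf C$.

Fix $i$ with $G_i\neq0$. Since $g_i$ lies in no $G'_j$, there are $l\ne i$ and $j$ with $(P'_j)_{il}\ne0$. These entries sum to zero over $j$, so they take both signs. Choose $z_l$ at which $g_l$ is not locally constant. Then $\mathsf C$ contains the $l$th basis vector or its negative. Invariance gives $\mathsf C_i=\mathbb R$, whatever the value of $z_i$.

Thus $g_i$ has no local extremum, and so is strictly monotone. It is onto, because its law is Gaussian. The same applies to $g_l$. Finally, the lag covariance matrices $\Sigma_t$ of $g$ are diagonal and commute with $P'_j$, so $(\Sigma_t)_{ii}=(\Sigma_t)_{ll}$ for all $t$. This contradicts a).

*Step 2: sources with no white interval.* For such a source $i$, all the functions $q_J(s_i,y)$ depend only on $s'_{\pi(i)}$. A level set of $s'_{\pi(i)}$ is connected. Its image under $s_i$ is therefore an interval on which every $q_J(\cdot,y)$ is constant, and so it is a point.

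Hence $s_i=\eta_i(s'_{\pi(i)})$. The map $\eta_i$ is continuous, open and onto, so it is a homeomorphism of $\mathbb R$. By independence, $\pi$ is injective on these sources.

*Step 3: the remaining source.* Suppose that source $k$ has a white interval. By b) and Step 2, just one coordinate $s'_j$ is unmatched, and it is independent of $(s_1,\dots,s_{k-1})$. For fixed $s_1,\dots,s_{k-1}$, the map $s_k\mapsto s'_j$ is a homeomorphism of $\mathbb R$. Its orientation is constant, by continuity.

For almost all $s_1,\dots,s_{k-1}$, this map carries the law of $s_k$ to the law of $s'_j$. Only one homeomorphism of the given orientation does so. By continuity, $s'_j$ depends only on $s_k$. ∎

## Appendix D. Proof of Theorem 3

The window $\{\tau\}$ satisfies (R1) and gives $\mathcal D=\mathcal B$, so Corollary 1 applies.

The space $\mathbb R\oplus U$ is the spectral subspace of $KK^*=\bigotimes_iK_iK_i^*$ for $[\sigma_d^2,1]$. A product of numbers in $[0,1]$ lies in this interval only if each factor does. Hence
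$$U\subset\bigotimes_i(\mathbb R\oplus U_i). \tag{7}$$
Since $U$ generates $\mathcal B$, (3) shows that $U_i$ generates $\mathcal F_i$.

For $v\in L^2(\mu)^d$, let $\Psi(v,\theta)$ be the population version of $\widehat\Psi$, with $v$ in place of $\hat u$. By bounded convergence it is jointly continuous.

Suppose that $v$ is an orthonormal basis of $U$. Choose the $W_iv$ to be orthonormal bases of the $U_i$. Products of their entries across different sources are orthonormal. So (7) provides a map $c$, with coefficients in $[-1,1]$, for which $\Psi(v,\theta)=0$.

Conversely, if $\Psi(v,\theta)=0$, then the $W_iv$ form a separation into $k$ nonconstant sources. By Corollary 1, $\sigma(W_iv)=\mathcal F_{\pi(i)}$ for a permutation $\pi$. Every element of $U_{\pi(i)}$ is affine in each block. Conditioning on $\mathcal F_{\pi(i)}$ shows that it is linear in $W_iv$. So $W_iv$ is an orthonormal basis of $U_{\pi(i)}$.

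Now fix a large $r$, and let $\Pi_r$ be the projection onto functions constant on the cells of $\mathcal P_r$. By the ergodic theorem, the frequencies of all finite words of cells converge almost surely. Take any limit point $(v^r,\theta^r)$ of $(\hat u,\hat\theta)$ as $n\to\infty$. Then $v^r$ consists of top $d$ left singular functions of $\Pi_r\bar K\Pi_r$. Along the subsequence, $\widehat\Psi\to\Psi(v^r,\cdot)$ uniformly, so $\theta^r$ minimizes $\Psi(v^r,\cdot)$.

The variational principle and the gap give
$$\sum_a\|\Pi_r\bar K^*\Pi_ru_a\|^2\le\sum_a\|\bar K^*v_a^r\|^2\le\sum_a\sigma_a^2-(\sigma_d^2-\sigma'^2)\sum_a\inf_{f\in U}\|v^r_a-f\|^2 .$$
The left side tends to $\sum_a\sigma_a^2$, since $\Pi_r\to I$ strongly. So every subsequence of $(v^r,\theta^r)$ has a limit point $(v,\theta)$ in which $v$ is an orthonormal basis of $U$. By continuity, $\theta$ minimizes $\Psi(v,\cdot)$, so $\Psi(v,\theta)=0$. The description of the zeros above completes the proof. ∎

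## Appendix E. Proof of Theorem 4

We write $\phi_i$ for $\phi_i\circ s_i$. Constants depend only on the parameters listed in the theorem. The kernel of $K$ is bounded and Lipschitz on $E\times E$, where $E=F([0,1]^k)$. Since $\rho_i\ge\delta$, the functions $\phi_i$ and $\bar K^*\phi_i$ are uniformly bounded.

### E.1 The population problem

Let $\Phi=(\phi_1,\dots,\phi_{j-1})$, let $H_j$ have kernel $e^{-|\Phi(x)-\Phi(y)|^2}$, and put $M_j=\bar K\bar K^*-\gamma H_j$.

**Lemma 6.** *For $\gamma\ge\gamma_0(k,L,\delta)$, we have $M_j\phi_j=\rho_j^2\phi_j$, and $M_j\le\rho_j^2-\delta^3$ on the orthogonal complement of $\phi_j$.*

*Proof.* The space $\mathcal H$ of functions of $s_1,\dots,s_{j-1}$ and its orthogonal complement are invariant under $M_j$.

On $\mathcal H^\perp$ we have $H_j=0$. The eigenvalues there are products of squared singular values of the sources, with at least one nontrivial factor of index $j$ or more. By condition 4, the largest is $\rho_j^2$. All the others are at most $(1-\delta)^2\rho_j^2\le\rho_j^2-\delta^3$.

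For $u\in\mathcal H$,
$$\bar K^*u(b)=\int\Big(\prod_{i<j}q_i(a_i,b_i)-1\Big)u(a)\,da=\int f_b(\Phi(a))\,u(a)\,da .$$
By condition 5, the functions $f_b$ are uniformly bounded and uniformly Hölder of order $1/2$. They extend, with the same bounds, to a fixed cube.

The reproducing kernel Hilbert space of the Gaussian kernel is dense in the continuous functions on a cube [24]. By Arzelà–Ascoli, there is $B=B(k,L,\delta)$ such that every $f_b$ is uniformly within $\delta/2$ of an element $f$ of that space with norm at most $B$. The reproducing property gives $|\int f(\Phi)u|\le B\langle u,H_ju\rangle^{1/2}$. Hence
$$\|\bar K^*u\|^2\le\tfrac12\delta^2\|u\|^2+2B^2\langle u,H_ju\rangle .$$
Take $\gamma_0=2B^2$. Since $\delta\le\rho_j$ and $\delta\le1/2$, we get $M_j\le\delta^2/2\le\rho_j^2-\delta^3$ on $\mathcal H$. ∎

### E.2 The partition

The joint law of $r$ blocks of the series, separated by gaps $m$, is within $r\beta(m)$ in total variation of the law of independent blocks. Choose $\ell\asymp\log n$ with $\beta(\ell-\tau)\le n^{-3}$.

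Cover $[0,1]^k$ by $O(\varepsilon^{-k})$ equal cubes of diameter at most $\varepsilon/L$, and consider every $\ell$th sample of the first third. The probability that some cube is missed is at most $C\varepsilon^{-k}e^{-cn\varepsilon^k/\ell}+n^{-2}=O(1/n)$.

Otherwise, each Voronoi cell meets $E$ in a set of diameter at most $4\varepsilon$. It contains the open ball of radius $\varepsilon/2$ about its center, so its mass is at least $c\varepsilon^k$. At a cost $O(1/n)$ in total variation, we may treat the last third as independent of the first. We therefore fix such a partition. The projection $\Pi$ onto functions constant on its cells satisfies $\|\Pi K\Pi-K\|\le C\varepsilon$.

### E.3 The error in $\widehat K$

We identify matrices with operators through the orthonormal system $\mathbf b=(1_{B_a}/\sqrt{\mu(B_a)})_a$, which satisfies $|\mathbf b(x)|^2\le C\varepsilon^{-k}$. Let $S$ be the sample mean of $\mathbf b(x_t)\mathbf b(x_{t+\tau})^T$, so that $\mathbb ES=\Pi K\Pi$. Let $\Gamma$ be the function equal to $\hat\mu_a/\mu(B_a)$ on $B_a$. Then
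$$\widehat K=\Gamma^{-1/2}S\,\Gamma^{-1/2}-\Gamma^{1/2}\otimes\Gamma^{1/2},$$
and the mode of $w$ is $\Gamma^{-1/2}w$.

For a fixed bounded $v$, $Sv$ is a sample mean of vectors with squared norm at most $C\varepsilon^{-k}\|v\|_\infty^2$. Summing covariances with condition 3 bounds its variance by $C\|v\|_\infty^2\varepsilon^{-k}/n=C\|v\|_\infty^2\varepsilon^2$. The same holds for $S^*v$ and for $\Gamma=S1$. Therefore
$$\omega=\varepsilon+\|\Gamma-1\|_2+\sum_j\big(\|(S-K)^*\phi_j\|+\|(S-K)\bar K^*\phi_j\|\big)$$
satisfies $\mathbb E\omega^2\le C\varepsilon^2$.

We also need a coarse bound in operator norm. The matrix Bernstein inequality [25, Theorem 1.6] applies to $m$ independent centered $N\times N$ matrices $X$ with $\|X\|$, $\|\mathbb EXX^T\|$ and $\|\mathbb EX^TX\|$ at most $b$. For $\eta\le1$, it states that their mean has norm above $\eta$ with probability at most $2Ne^{-m\eta^2/(3b)}$.

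Apply this to each of the $\ell$ interleaved subsequences, at lags $\tau$ and $0$, with $b=C\varepsilon^{-k}$. Together with Markov's inequality, it shows that for any fixed small $\eta$ the event
$$\|S-K\|\le\eta,\qquad\|\Gamma-1\|_\infty\le\eta,\qquad\omega\le\eta \tag{8}$$
fails with probability $O(\varepsilon^2)$.

On (8), we have $\|(\Gamma^{\pm1/2}-1)v\|\le C\omega\|v\|_\infty$. Also,
$$\Gamma^{-1/2}S\Gamma^{-1/2}v-Kv=\Gamma^{-1/2}S(\Gamma^{-1/2}-1)v+\Gamma^{-1/2}(S-K)v+(\Gamma^{-1/2}-1)Kv,$$
and likewise for the adjoints. Writing $\widehat K\widehat K^*-\bar K\bar K^*=\widehat K(\widehat K-\bar K)^*+(\widehat K-\bar K)\bar K^*$, we obtain
$$\|\widehat K\widehat K^*-\bar K\bar K^*\|\le C\eta,\qquad\|(\widehat K\widehat K^*-\bar K\bar K^*)\phi_j\|\le C\omega. \tag{9}$$

### E.4 The eigenvectors

We show by induction that $e_j=\min_\pm\|\hat\phi_j\pm\phi_j\|\le C\omega$ on (8). The operator $\widehat H_j$ has kernel $\Gamma^{1/2}(x)e^{-|\hat\Phi(x)-\hat\Phi(y)|^2}\Gamma^{1/2}(y)$. The Gaussian function is Lipschitz and unaffected by sign changes of the $\hat\phi_i$. Bounding the Hilbert–Schmidt norm thus gives
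$$\|\widehat H_j-H_j\|\le C\Big(\omega+\sum_{i<j}e_i\Big)\le C\omega .$$

Let $\widehat M_j=\widehat K\widehat K^*-\gamma\widehat H_j$. For small $\eta$, (9) gives $\|\widehat M_j-M_j\|\le\delta^3/3$ and $\|(\widehat M_j-\rho_j^2)\phi_j\|\le C\omega$. By Lemma 6, the top eigenvalue of $\widehat M_j$ is positive and simple, and the rest of its spectrum is at most $\rho_j^2-2\delta^3/3$.

The component of $\phi_j$ orthogonal to the top eigenvector therefore has norm at most $C\omega$. Multiplying by $\Gamma^{-1/2}$ gives $e_j\le C\omega$. Since $\mathcal L\le1$ when (8) fails, $\mathbb E\mathcal L\le C\varepsilon^2$. This proves a).

### E.5 The lower bound

Let $\phi(a)=\sqrt3(2a-1)$. Let source $i$ be the Markov chain with transition density $1+\lambda_i\phi(a)\phi(b)$, where $1/4\ge\lambda_1>\dots>\lambda_k>0$. Then $\phi_i=\phi$ and $\rho_i=\lambda_i^\tau$. The joint transition density $q$ is at least $4^{-k}$, so conditions 1 and 3–5 hold for suitable $L$ and $\delta$.

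Fix a smooth volume-preserving diffeomorphism of the cube that is the identity near the boundary and changes the first coordinate. A radial twist will do, since $k\ge2$. Divide the cube into $m^k$ equal subcubes. For $\alpha\in\{0,1\}^{m^k}$, let $h_\alpha$ apply the rescaled twist in the subcubes selected by $\alpha$. The maps $F=h_\alpha^{-1}$, with $\mathbb R^k$ embedded in $\mathbb R^p$, are uniformly bi-Lipschitz.

The observations form a Markov chain with uniform marginal and transition density $q(h_\alpha x,h_\alpha y)$. Changing one entry of $\alpha$ changes this density by $O(1/m)$ on a set of measure at most $2m^{-k}$. The Kullback–Leibler divergence between the two sample laws is therefore at most $Cnm^{-k-2}$. Choose $m\asymp n^{1/(k+2)}$ so that this is at most $1/2$. Assouad's lemma [26, Theorem 2.12] then states that every estimator of $\alpha$ has worst-case expected Hamming error at least $m^k/4$.

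The targets $f_\alpha=\phi\circ(h_\alpha)_1$ satisfy
$$\|f_\alpha-f_{\alpha'}\|^2=c\,m^{-k-2}\operatorname{Ham}(\alpha,\alpha').$$
For large $m$ this is less than both $1$ and $\|f_\alpha+f_{\alpha'}\|^2$. Given any estimator, let $\hat\alpha$ index the target nearest to $\hat\phi_1$ up to sign. The triangle inequality gives $4\mathcal L\ge c\,m^{-k-2}\operatorname{Ham}(\hat\alpha,\alpha)$. The worst-case risk is thus at least $cm^{-2}/16$, which proves b). ∎
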